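\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\m}{MGL^{*,*}}
\newcommand{\mg}{MGL^{*,*}_G}
\newcommand{\tm}{{\rm th}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}
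\title[Equivariant motivic cobordism is oriented]
{A short proof that equivariant motivic cobordism is an oriented theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a linear algebraic group act on smooth schemes over a field of
characteristic zero. We give a short proof of Krishna's theorem that the
motivic cobordism of the Borel construction is an oriented equivariant
cohomology theory with a localization sequence. The proof starts from
homotopy purity and the projective bundle formula for smooth schemes.
It uses neither the splitting principle nor the six operations.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}
Fix a field $k$ of characteristic zero and a linear algebraic group $G$ over
it. In \cite{Krishna}, Krishna defines the equivariant motivic cobordism of a
smooth $G$-scheme $X$ as the $MGL$-cohomology of its Borel space $X_G$, an
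increasing union of smooth schemes $X^i$. His main result
\cite[Theorem~7.2]{Krishna} says that this is an oriented cohomology theory,
with Chern classes, functorial Gysin maps and a localization sequence.
We give a short proof of all nine parts of that result, which is
Theorem~\ref{thm:Main} below.

The difficulty comes from the $\varprojlim^1$ term in the Milnor sequence.
One can test on the schemes $X^i$ whether a map is an isomorphism. To test an
equality of classes there, one would need this term to vanish, and no such
general vanishing is available ({\sl cf.} \cite[Introduction]{KR2}). So the
Whitney formula and the composition law for Gysin maps cannot be quoted from
the case of schemes.

We know of two earlier ways around this. Krishna rebuilds Panin's theory
\cite{Panin1, Panin2} for ind-schemes. He proves a splitting principle and
reaches the composition law by computing in turn the classes of divisors, of
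their transverse intersections and of projective subbundles. The later
approach extends the stable motivic homotopy category and its six operations
to stacks \cite{Chowdhury, KR1} and compares $[X/G]$ with the Borel space
\cite{KR1, KR2}. It is far more general, but rests on the homotopy coherent
form of the six operations. Related results for Voevodsky motives of stacks
are in \cite{CDH}.

Here we use the schemes $X^i$ only to transfer four classical isomorphisms and
to treat free actions. Two arguments on $G$-schemes do the rest. A single
product of classes on $\P(E \oplus F \oplus \one)$ gives both the Whitney
formula and the multiplicativity of Thom classes
(Proposition~\ref{prop:Mult}). Two deformations to the normal bundle then turn
the composition law into this multiplicativity
(Proposition~\ref{prop:Comp}). We need no splitting principle, no computation
of the class of a subvariety, and no stacks. Nor do we assume the Whitney
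formula or the theory of Gysin maps for ordinary schemes.

The simplification lies in how the argument is arranged, and its devices are
known. The transfer of isomorphisms by the Milnor sequence is as in
\cite{Krishna}, and Lemma~\ref{lem:Free} is a variant of
\cite[Proposition~4.2.3]{MV}. We define the first Chern class by a classifying
map as in \cite{PPR}, and the higher ones by Grothendieck's relation
\cite{Groth}. The Thom class is taken in the polynomial form used by D\'eglise
\cite{Deglise1, Deglise2}. Proving the Whitney formula by multiplying classes
with supports is classical, and is done in \cite{Panin1, Krishna}. Our two
deformations amount to Rost's double deformation space \cite{Rost}, taken one
parameter at a time. That space is used to compose Gysin maps of schemes in
\cite{Nenashev, Deglise1, Deglise2}, which are the closest models for
Section~\ref{section:Gysin}.

\section{Borel spaces and their cobordism}\label{section:Borel}
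Let $\Sm^G_k$ be the category of smooth quasi-projective $G$-schemes over $k$
which admit a $G$-linearized ample line bundle. Morphisms, subschemes and
vector bundles of such schemes are always equivariant. The group acts
trivially on $\A^1$ and on the fibers of the trivial line bundle $\one$.
We write $\P(E)$ for the bundle of lines in $E$. Ranks and codimensions are
taken to be constant, as one can always arrange by decomposing into invariant
open and closed pieces. We call $X \in \Sm^G_k$ {\sl free} if it is a
$G$-torsor over a quasi-projective scheme $X/G$.

\subsection{Gadgets}
By a {\sl gadget} we mean a representation $V$ of $G$ with free open subschemes
$U_i \subseteq V^{\oplus i}$ for $i \ge 1$, not all empty, such that
\begin{equation}\label{eqn:Gadget}
(U_i \oplus V) \cup (V \oplus U_i) \subseteq U_{i+1}.
\end{equation}
Every admissible gadget of \cite[Definition~2.1]{Krishna} is of this kind.
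For an example, embed $G$ in $GL_n$ and let $U_i$ consist of the
$n \times ni$ matrices of rank $n$.

For $X \in \Sm^G_k$, the quotient $X^i = (X \times U_i)/G$ is a smooth
quasi-projective scheme ({\sl cf.} \cite[Proposition~23]{EG} and
\cite[Proposition~7.1]{GIT}). The {\sl Borel space} $X_G$ is the colimit of the
Nisnevich sheaves $X^i$ along the embeddings induced by $u \mapsto (u,0)$.

\subsection{Cobordism with supports}\label{subsection:Supp}
One sets $MGL^{a,b}_G(X) = MGL^{a,b}(X_G)$. We allow all $(a,b) \in \Z^2$,
and not only the range $0 \le b \le a$ of \cite{Krishna}. For an invariant
closed subset $Z \subseteq X$, we abbreviate
\[
A_Z(X) = \bigoplus_{a,b} MGL^{a,b}\bigl(X_G, (X \setminus Z)_G\bigr),
\qquad A(X) = A_X(X) = \mg(X).
\]
Being the cohomology groups of pairs with coefficients in a ring spectrum,
these have pull-backs, long exact sequences
\begin{equation}\label{eqn:LES}
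\cdots \to A_Z(X) \to A(X) \to A(X \setminus Z) \xrightarrow{\partial}
A_Z(X) \to \cdots,
\end{equation}
and products $A_Z(X) \otimes A_W(X) \to A_{Z \cap W}(X)$. The products commute
with pull-backs and with enlarging the supports. Since $MGL$ is commutative
and oriented, classes of bidegrees $(a,b)$ and $(a',b')$ commute up to the sign
$(-1)^{aa'}$ ({\sl cf.} \cite[\S~1.1]{PPR}).

For a union $S$ of motivic spaces $S_1 \subseteq S_2 \subseteq \cdots$, there
is the natural Milnor sequence ({\sl cf.} \cite[Proposition~7.3.2]{Hovey})
\begin{equation}\label{eqn:Milnor}
0 \to {\varprojlim}^1 MGL^{a-1,b}(S_i) \to MGL^{a,b}(S) \to
\varprojlim MGL^{a,b}(S_i) \to 0.
\end{equation}
It comes from the cohomology sequence of the mapping telescope relative to
$\coprod_i S_i$, so it commutes with multiplication by a class of even degree
on $S$. Its pointed version, for the spaces $X^i/(X \setminus Z)^i$, has
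middle term $A_Z(X)$.

\subsection{Free actions}
\begin{lem}\label{lem:Free}
If $X$ is free, the pull-back $\m(X/G) \to A(X)$ is bijective.
\end{lem}
\begin{proof}
Put $B = X/G$. Then $X^i$ is open in $\sV^{\oplus i}$, where $\sV$ is the
vector bundle $(X \times V)/G$ on $B$. Choose $r$ with $U_r \ne \emptyset$.
Each fiber of $X^r \to B$ is a non-empty open subset of an affine space over an
infinite field. It therefore has a rational point, which extends to a Zariski
local section of $X^r \to B$. Both sides of our map have Mayer--Vietoris
sequences for open covers of $B$. By induction on the size of a cover, we may
assume that there is a global section $s$.

For $i \ge r$, the map $\m(B) \to \m(X^i)$ is now injective. Let $Q_i$ be its
cokernel. By \eqref{eqn:Gadget}, the formulas
\[
(v,t) \mapsto (v, ts) \qquad {\rm and} \qquad (v,t) \mapsto (tv, s)
\]
define $B$-morphisms $X^i \times \A^1 \to X^{i+r}$. These homotopies join the
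inclusion $v \mapsto (v,0)$ to the map $v \mapsto (0,s)$, which factors through
$B$. Hence $Q_{i+r} \to Q_i$ is zero, and
$\varprojlim Q_i = \varprojlim^1 Q_i = 0$. In each bidegree the tower
$\m(X^i)$ thus has the same $\varprojlim$ and $\varprojlim^1$ as the constant
tower $\m(B)$. Now apply \eqref{eqn:Milnor}.
\end{proof}

\begin{cor}\label{cor:Indep}
Up to a canonical natural isomorphism, the ring $A(X)$ and the groups $A_Z(X)$
are independent of the gadget.
\end{cor}
\begin{proof}
Given a second gadget $(U'_j)$, let $W_i$ be the colimit over $j$ of
$(X \times U_i \times U'_j)/G$, and let $W = \bigcup_i W_i$.
Lemma~\ref{lem:Free}, applied to $X \times U_i$ and the second gadget, shows
that $W_i \to X^i$ induces an isomorphism on $\m$. By \eqref{eqn:Milnor}, so
does $W \to X_G$, and by symmetry so does the projection to the second Borel
space. The same argument with three gadgets shows that these identifications
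are transitive. The five lemma gives the case with supports.
\end{proof}

\section{Isomorphisms inherited from schemes}\label{section:Iso}
Two constructions are needed to state the isomorphisms.

\subsection{The first Chern class}\label{subsection:c1}
Let $L$ be a line bundle on $X \in \Sm^G_k$. The map
$(L \setminus 0)_G \to X_G$ is a $\G_m$-torsor of Nisnevich sheaves, because it
is a filtered colimit of such torsors. It has a classifying morphism
$X_G \to B\G_m$ in the $\A^1$-homotopy category, and the classifying morphism
$\P^\infty \to B\G_m$ of $\sO(-1)$ is invertible there
\cite[Propositions~4.1.15 and 4.3.7]{MV}. Let $c_1(L) \in MGL^{2,1}_G(X)$ be
the pull-back of the canonical orientation in $MGL^{2,1}(\P^\infty)$.
This class commutes with pull-backs and vanishes for $L = \one$. It restricts
on $X^i$ to the usual class $c_1(L^i)$ of \cite[\S~2]{PPR}. It does not depend
on the gadget, since the two torsors agree on the space $W$ of
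Corollary~\ref{cor:Indep}.

\begin{remk}
In \cite[\S~5.2]{Krishna}, the Thom and Chern classes of $L$ are obtained from
the finite levels by asserting that $MGL^{-1,0}$ vanishes on smooth schemes.
This fails for a point: the rational splitting of $MGL$
\cite[Corollary~10.6]{NSO} gives
$MGL^{-1,0}(k) \otimes \Q \cong k^\times \otimes \Q$. The classifying morphism
supplies a natural class without any such vanishing.
\end{remk}

\subsection{The deformation space}
A {\sl smooth pair} $(X,Y)$ is a closed embedding $Y \inj X$ in $\Sm^G_k$.
Let $\sI$ be its ideal sheaf and $N$ its normal bundle. The deformation space
\[
D(X,Y) = \Spec_X\, \sO_X[t, t^{-1}\sI]
\]
is smooth over $\A^1 = \Spec\, k[t]$ and contains $Y \times \A^1$ as the closed
subscheme defined by $t^{-1}\sI$. Its fibers over $0$ and $1$ are
\[
(N,Y) \xrightarrow{\ j_0\ } \bigl(D(X,Y), Y \times \A^1\bigr)
\xleftarrow{\ j_1\ } (X,Y).
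\]
The projection $D(X,Y) \to X$ restricts on $N$ to the composite
$N \to Y \inj X$.

\begin{prop}\label{prop:Iso}
Let $X \in \Sm^G_k$ and let $Z \subseteq X$ be closed and invariant.
The following maps are bijective.
\begin{enumerate}
\item
{\it Homotopy invariance:} $p^* : A_Z(X) \to A_{p^{-1}(Z)}(E)$, for a vector
bundle $p : E \to X$.
\item
{\it Excision:} $A_Z(X) \to A_Z(U)$, for an invariant open $U \supseteq Z$.
\item
{\it Purity:} for a smooth pair $(X,Y)$, both of
\[
A_Y(N) \xleftarrow{\ j_0^*\ } A_{Y \times \A^1}\bigl(D(X,Y)\bigr)
\xrightarrow{\ j_1^*\ } A_Y(X).
\]
\item
{\it Projective bundles:} for $E$ of rank $n$ and $\xi = c_1(\sO_E(-1))$, the
$A(X)$-linear map $A(X)^{\oplus n} \to A(\P(E))$ given by
$1, \xi, \dots, \xi^{n-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
For the $MGL$-cohomology of smooth schemes without an action, these statements
are classical. The first two hold for any motivic spectrum. The third is the
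homotopy purity theorem (\cite[Theorem~3.2.23]{MV}, in this form
\cite[Theorem~2.2]{Panin1}). The fourth is \cite[Theorem~3.9]{Panin1}.

The functor $X \mapsto X^i$ preserves open and closed embeddings, vector and
projective bundles, normal bundles and deformation spaces. Indeed, all of
these commute with smooth base change and descend along the torsor
$X \times U_i \to X^i$. So each of the listed maps is the middle arrow of a
morphism of Milnor sequences whose outer arrows come from an isomorphism of
towers. In (4) we use that \eqref{eqn:Milnor} commutes with multiplication by
$\xi$. The five lemma finishes the proof.
\end{proof}

By (1), any two sections of a vector bundle induce the same map on $A$. In
particular, the restrictions $A_{Z \times \A^1}(X \times \A^1) \to A_Z(X)$ at
$0$ and at $1$ are equal and bijective.

\section{Chern classes and Thom classes}\label{section:Thom}
On every projective bundle we write $x = -c_1(\sO(-1))$. This class is
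preserved by restriction to projective subbundles. Let $p : E \to X$ have rank
$n$. By Proposition~\ref{prop:Iso}(4), there is a unique monic polynomial of
degree $n$ over $A(X)$ which kills $x$ on $\P(E)$. We write it as
\begin{equation}\label{eqn:Chern}
f_E(T) = T^n + c_1(E)T^{n-1} + \cdots + c_n(E), \qquad
c_j(E) \in MGL^{2j,j}_G(X),
\end{equation}
and put $c_0(E) = 1$ and $c_j(E) = 0$ for $j > n$. These {\sl Chern classes}
are central, and they commute with pull-backs by uniqueness. For $n = 1$ we
recover the class of \S~\ref{subsection:c1}.

\begin{lem}\label{lem:Lift}
For vector bundles $E$ and $F$ on $X$, the map
\[
A_{\P(F)}\bigl(\P(E \oplus F)\bigr) \to A\bigl(\P(E \oplus F)\bigr)
\]
is injective. Its image is the free $A(X)$-module on the classes $x^j f_E(x)$
with $0 \le j < \rank(F)$.
\end{lem}
\begin{proof}
The complement of $\P(F)$ is a vector bundle with zero section $\P(E)$. In
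\eqref{eqn:LES}, we can therefore replace restriction to this complement by
restriction to $\P(E)$. The latter takes a polynomial in $x$ of degree less
than $\rank(E \oplus F)$ to its remainder modulo $f_E$. It is surjective, and
its kernel is the module in the statement.
\end{proof}

\begin{defn}
Let $\theta(E,F) \in A_{\P(F)}(\P(E \oplus F))$ be the unique lift of $f_E(x)$.
The {\sl Thom class} $\tm(E) \in A_X(E)$ is the restriction of
$\theta(E, \one)$ along the open embedding $E \inj \P(E \oplus \one)$,
$e \mapsto [e:1]$.
\end{defn}

Thom classes commute with pull-backs of bundles, again by uniqueness.
Lemma~\ref{lem:Lift} with $F = \one$ and excision show that
\begin{equation}\label{eqn:Thom}
\tau_E : A(X) \to A_X(E), \qquad \alpha \mapsto p^*(\alpha) \cdot \tm(E),
\end{equation}
is an isomorphism of bidegree $(2n,n)$.

\begin{prop}\label{prop:Mult}
Chern and Thom classes are multiplicative:
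\begin{enumerate}
\item
$f_E = f_{E'} f_{E''}$ for every exact sequence
$0 \to E' \xrightarrow{u} E \to E'' \to 0$;
\item
$\tm(E \oplus F) = q_E^*\tm(E) \cdot q_F^*\tm(F)$, where $q_E$ and $q_F$ are
the projections of $E \oplus F$ onto its summands.
\end{enumerate}
\end{prop}
\begin{proof}
On $P = \P(E \oplus F \oplus \one)$ consider the classes
\[
\lambda = \theta(E, F \oplus \one), \qquad \mu = \theta(F, E \oplus \one).
\]
Their supports meet in $\P(\one) = X$. So $\lambda\mu$ lies in $A_X(P)$ and
lifts $f_E(x)f_F(x)$. Since $\P(\one)$ is disjoint from $\P(E \oplus F)$, the
monic polynomial $f_Ef_F$ kills $x$ on $\P(E \oplus F)$. It follows that
\begin{equation}\label{eqn:Both}
f_{E \oplus F} = f_E f_F \qquad {\rm and} \qquad
\theta(E \oplus F, \one) = \lambda\mu.
\end{equation}

Now restrict to the open subscheme $E \oplus F$ of $P$. There $\lambda$ is
supported on $0 \oplus F$. By homotopy invariance, it is the pull-back under
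$q_E$ of its restriction to $E \oplus 0$. That restriction is $\tm(E)$, because
$\lambda|_{\P(E \oplus \one)}$ is a lift of $f_E(x)$ with support in $X$ and so
equals $\theta(E,\one)$. Likewise $\mu$ restricts to $q_F^*\tm(F)$. This
proves (2).

For (1), the cokernel of $(u,-t) : E' \to E \oplus E'$ is a vector bundle on
$X \times \A^1$. It restricts to $E'' \oplus E'$ at $t = 0$ and to $E$ at
$t = 1$. These two bundles thus have the same Chern classes, and
\eqref{eqn:Both} applies.
\end{proof}

\section{Gysin maps}\label{section:Gysin}
\begin{defn}
Let $\iota : Y \inj X$ be a smooth pair of codimension $d$ with normal bundle
$N$. By purity and \eqref{eqn:Thom}, the map
\[
\gamma_{X,Y} = j_1^* \circ (j_0^*)^{-1} \circ \tau_N : A(Y) \to A_Y(X)
\]
is an isomorphism of bidegree $(2d,d)$. The {\sl Gysin map} $\iota_*$ is its
composite with $A_Y(X) \to A(X)$.
\end{defn}

Let $f : X' \to X$ be a morphism in $\Sm^G_k$, put $Y' = X' \times_X Y$ and let
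$g : Y' \to Y$ be the projection. We call $f$ {\sl transverse} to $Y$ if $Y'$
is smooth and its normal bundle maps isomorphically to $g^*N$. For example, if
$X$ and $Y$ are both smooth over $\A^1$, then the inclusions of the fibers over
$0$ and $1$ are transverse to $Y$.

\begin{lem}\label{lem:Gamma}
The following hold.
\begin{enumerate}
\item
If $f$ is transverse to $Y$, then
$f^* \circ \gamma_{X,Y} = \gamma_{X',Y'} \circ g^*$.
\item
If $Y$ is the zero section of a vector bundle $E$, then
$\gamma_{E,Y} = \tau_E$.
\item
Let $(\sX, Y \times \A^1)$ be a smooth pair over $\A^1$, with $\sX \to \A^1$
smooth. A class in $A_{Y \times \A^1}(\sX)$ is zero as soon as its restriction
to $A_Y(\sX_0)$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), $f$ induces a map $D(X',Y') \to D(X,Y)$ under which $Y \times \A^1$
has inverse image $Y' \times \A^1$. This map is $f$ over $1$ and is
$g^*N \to N$ over $0$. So (1) follows from the naturality of Thom classes.

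In (2), dividing the linear coordinates of $E$ by $t$ identifies $D(E,Y)$ with
$E \times \A^1$, and $j_0, j_1$ with the two obvious inclusions. Hence
$j_0^* = j_1^*$.

In (3), part (1) identifies the restriction map with the isomorphism
$A(Y \times \A^1) \to A(Y)$.
\end{proof}

\begin{prop}\label{prop:Comp}
For closed embeddings $\iota' : Z \inj Y$ and $\iota : Y \inj X$ in $\Sm^G_k$,
we have $(\iota \circ \iota')_* = \iota_* \circ \iota'_*$.
\end{prop}
\begin{proof}
Fix $\alpha \in A(Z)$, and let $\wt{\alpha}$ be its pull-back to
$Z \times \A^1$.

{\it Step 1.} For any vector bundle $p : E \to Y$, we claim that the class
\[
\delta = \gamma_{E,Z}(\alpha) - p^*\gamma_{Y,Z}(\alpha) \cdot \tm(E)
\ \in A_Z(E)
\]
is zero. Suppose first that $Y$ is a vector bundle $F$ with zero section $Z$,
and that $E$ is pulled back from a bundle $E_0$ on $Z$. The total space of $E$
is then $F \oplus E_0$, and $\delta = 0$ by Lemma~\ref{lem:Gamma}(2) and
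Proposition~\ref{prop:Mult}(2).

In general, let $\wt{E}$ be the pull-back of $E$ to $D(Y,Z)$. Form the
corresponding class $\wt{\delta} \in A_{Z \times \A^1}(\wt{E})$ from
$\wt{\alpha}$ and
\[
Z \times \A^1 \subseteq D(Y,Z) \subseteq \wt{E}.
\]
By Lemma~\ref{lem:Gamma}(1), its formation commutes with restriction to the
fibers over $0$ and $1$. The fiber over $0$ is the special case just treated,
with $F$ the normal bundle of $Z$ in $Y$ and $E_0 = E|_Z$. So $\wt{\delta} = 0$
by Lemma~\ref{lem:Gamma}(3). Restricting to the fiber over $1$ gives
$\delta = 0$.

{\it Step 2.} We claim that the class
\[
\epsilon = \gamma_{X,Z}(\alpha) - \gamma_{X,Y}(\iota'_*\alpha) \ \in A_Y(X)
\]
is zero, where the support of the first term has been enlarged to $Y$. If $X$
is a vector bundle with zero section $Y$, then Lemma~\ref{lem:Gamma}(2) shows
that $\epsilon$ is the image of $\delta$, hence zero.

In general, form the corresponding class $\wt{\epsilon}$ from $\wt{\alpha}$ and
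\[
Z \times \A^1 \subseteq Y \times \A^1 \subseteq D(X,Y).
\]
Its formation again commutes with restriction to the two fibers. The fiber over
$0$ is a vector bundle on $Y$, so $\wt{\epsilon} = 0$ by
Lemma~\ref{lem:Gamma}(3). The fiber over $1$ gives $\epsilon = 0$. Forgetting
supports, we obtain the proposition.
\end{proof}

\section{Properties of equivariant cobordism}\label{section:Main}
We can now prove \cite[Theorem~7.2]{Krishna}.

\begin{thm}\label{thm:Main}
The theory $\mg$ on $\Sm^G_k$ has the following properties.
\begin{enumerate}
\item
{\it Contravariance:} It is a contravariant functor to bigraded rings, and
$\alpha\beta = (-1)^{aa'}\beta\alpha$ for classes of bidegrees $(a,b)$ and
$(a',b')$.
\item
{\it Homotopy invariance:} Pull-back along an equivariant vector bundle
$E \to X$ is an isomorphism $\mg(X) \cong \mg(E)$.
\item
{\it Chern classes:} Each equivariant vector bundle $E$ on $X$ has classes
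$c_j(E) \in MGL^{2j,j}_G(X)$ which commute with pull-backs, with $c_0(E) = 1$
and $c_j(E) = 0$ for $j > \rank(E)$. The total Chern class satisfies
$c(E) = c(E')c(E'')$ whenever $0 \to E' \to E \to E'' \to 0$ is exact.
\item
{\it Projective bundle formula:} If $E$ has rank $n$ and
$\xi = c_1(\sO_E(-1))$, then $1, \xi, \dots, \xi^{n-1}$ is a basis of
$\mg(\P(E))$ over $\mg(X)$.
\item
{\it Gysin maps:} Each closed embedding $\iota : Y \inj X$ of codimension $d$
induces $\iota_* : MGL^{a,b}_G(Y) \to MGL^{a+2d,b+d}_G(X)$. These maps respect
composition of closed embeddings. If $f : X' \to X$ is transverse to $Y$, and
$\iota' : Y' \inj X'$ and $g : Y' \to Y$ are the base changes of $\iota$ and
$f$, then $f^* \circ \iota_* = \iota'_* \circ g^*$.
\item
{\it Gysin exact sequence:} For $\iota$ as in $(5)$, with complement
$j : U \inj X$, there is an exact sequence
\begin{multline*}
\cdots \to MGL^{a-1,b}_G(U) \xrightarrow{\partial} MGL^{a-2d,b-d}_G(Y) \\
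\xrightarrow{\iota_*} MGL^{a,b}_G(X) \xrightarrow{j^*} MGL^{a,b}_G(U)
\to \cdots .
\end{multline*}
\item
{\it Change of groups:} A closed subgroup $H \subseteq G$ gives a natural
restriction $\mg(X) \to \m_H(X)$. In particular, there is a forgetful map
$\mg(X) \to \m(X)$.
\item
{\it Morita isomorphism:} For such $H$ and for $X \in \Sm^H_k$, one has
canonically $\mg(G \times^H X) \cong \m_H(X)$.
\item
{\it Free actions:} For free $X$, pull-back is an isomorphism
$\m(X/G) \cong \mg(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is in \S~\ref{subsection:Supp}. Parts (2) and (4) are in
Proposition~\ref{prop:Iso}. Part (3) is \eqref{eqn:Chern} with
Proposition~\ref{prop:Mult}(1), and (5) is Lemma~\ref{lem:Gamma}(1) with
Proposition~\ref{prop:Comp}. To get (6), substitute the isomorphism
$\gamma_{X,Y}$ into \eqref{eqn:LES}. Part (9) is Lemma~\ref{lem:Free}.

A gadget for $G$ is also one for $H$, since $U_i/H = (G/H \times U_i)/G$ is
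quasi-projective. By Corollary~\ref{cor:Indep}, we may use it for both groups.
The projections $(X \times U_i)/H \to (X \times U_i)/G$ then define the
restriction in (7). For trivial $H$, its target is $\m(X)$ by (9). Finally,
the isomorphisms
\[
\bigl((G \times^H X) \times U_i\bigr)/G \to (X \times U_i)/H, \qquad
[[g,x],u] \mapsto [x, g^{-1}u],
\]
identify the two Borel spaces in (8). Both constructions also apply to the
spaces $W$ of Corollary~\ref{cor:Indep}, so neither depends on the gadget.
\end{proof}

\begin{remk}
The proof applies unchanged to any oriented commutative motivic ring spectrum
in place of $MGL$.
\end{remk}

\subsection{Self-intersections and zero schemes}
The formulas for classes of subvarieties, which precede the composition law in
\cite[\S~6]{Krishna}, were not used above. We derive them now, together with
\cite[Proposition~7.3]{Krishna}, in order to compare the two constructions.

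\begin{cor}\label{cor:Self}
Let $\iota : Y \inj X$ be a smooth pair of codimension $d$ with normal bundle
$N$. Then $\iota^*\iota_*(\alpha) = c_d(N) \cdot \alpha$ for all
$\alpha \in A(Y)$. If $Y$ is the zero scheme of a section $\sigma$ of a vector
bundle $F$, transverse to the zero section, then $\iota_*(1) = c_d(F)$.
\end{cor}
\begin{proof}
Restrict $(j_0^*)^{-1}\tau_N(\alpha)$ to $Y \times \A^1$. Its value at $1$ is
$\iota^*\iota_*(\alpha)$. Its value at $0$ is
$\alpha \cdot f_N(0) = \alpha \cdot c_d(N)$, because $x$ vanishes on
$\P(\one)$. The two values agree. If $z$ is the zero section of $F$, then base
change and homotopy invariance give
$\iota_*(1) = \sigma^*z_*(1) = z^*z_*(1) = c_d(F)$.
\end{proof}

Let $E$ have rank $n$ and let $\pi : P = \P(E \oplus \one) \to X$ be the
projection. Excision and Lemma~\ref{lem:Gamma} give
$\gamma_{P,X}(1) = \theta(E,\one)$. Since $X = \P(\one)$ is the zero scheme of a
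transverse section of $\pi^*E \otimes \sO(1)$, Corollary~\ref{cor:Self} yields
\[
f_E(x) = c_n\bigl(\pi^*E \otimes \sO(1)\bigr).
\]
The right side is the class that defines the Thom class in
\cite[Proposition~5.9]{Krishna}. Hence, with $c_1$ taken as in
\S~\ref{subsection:c1}, our Chern classes, Thom classes and Gysin maps are
those of \cite{Krishna}.

\end{document}
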